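\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quantum modularity for star graphs]{A short proof of quantum modularity for star-shaped plumbing graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Mahlburg, and Milas showed that the $q$-series $Z(q)$ of a positive definite star-shaped plumbing graph is built from quantum modular forms. We give a short proof which handles any number of legs at once and quotes only the modularity of unary theta functions. It also shows that one power of $q$ normalizes all of the summands, and that the summands share a dense quantum set. The last point answers a question of those authors.
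\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

Lawrence and Zagier \cite{LZ} discovered that the Witten--Reshetikhin--Turaev invariants of the Poincar\'e sphere are radial limits of a false theta function, and that these limits are modular up to a real-analytic error. Hikami \cite{Hi} found such functions, along with their derivatives, for other Seifert homology spheres. They are now basic examples of Zagier's \emph{quantum modular forms} \cite{Za2}.

Gukov, Pei, Putrov, and Vafa \cite{GPPV} used a contour integral to attach $q$-series $\widehat Z_{\bs a}(q)$ to every definite plumbing tree, and Gukov conjectured that these are quantum modular. Bringmann, Mahlburg, and Milas \cite{BMM} studied a variant $Z(q)$, which equals $\widehat Z_0(q^2)$ if the plumbing matrix $M$ is unimodular. Their main theorem \cite[Theorem 1.2]{BMM} concerns star graphs. With three legs, $Z(q)$ is a quantum modular form up to a rational power of $q$. With any number of legs, it is a finite sum of such series, where derivatives of quantum modular forms count as quantum modular. Many examples were computed independently in \cite{CCFGH}.

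The known proofs of results of this kind have two steps. The first reduces the integral to false theta functions. In \cite{BMM} this takes a recursion for residues, a symmetrization, a case analysis of congruences modulo $\det(M)$, and a separate completion of the square for each choice of signs at the leaves. Closed formulas for $\widehat Z_{\bs a}$ were later obtained for Brieskorn spheres \cite{GM}, for Seifert homology spheres \cite{AM}, and for all definite star graphs \cite{GKS}. They rest on explicit entries of $M^{-1}$, which in \cite{GKS} come from splice diagrams.

The second step proves that false theta functions are quantum modular. It is quoted in \cite{BMM} from \cite{BCR,BM}. The usual method \cite{LZ,BR,GO} builds a companion function in the lower half-plane and matches two asymptotic expansions through $L$-values. Other treatments use modular completions \cite{BN}, resurgence \cite{HLSS,AHLMSS}, or a signed Poisson summation formula \cite{Mu}. The shortest route that we can assemble from the literature is \cite{GKS} followed by \cite{GO}; see \cite{Li} for a three-leg result in this spirit.

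\subsection{Statement of the results}

We prove both steps directly and obtain the theorem of \cite{BMM} in the following sharper form. Throughout, $q:=e^{2\pi i\tau}$ with $\tau\in\HH$, and $\mathcal D:=q\frac{d}{dq}$.

\begin{theorem}\label{T:main}
Consider an $n$-leg star graph, $n\geq3$, with positive definite plumbing matrix $M$. There are $c_M\in\Q$ and a congruence subgroup $\Gamma$ with the following properties.
\begin{enumerate}
\item[\textnormal{(1)}] If $n=3$, then $q^{c_M}Z(q)$ is a strong quantum modular form on $\Gamma$ of weight $\frac12$ with quantum set $\Q$.
\item[\textnormal{(2)}] For every $n$, we have
\[
Z(q)=F_0(q)+\dots+F_{n-3}(q),\qquad q^{c_M}F_j(q)=\mathcal D^{\lfloor j/2\rfloor}\Phi_j(\tau),
\]
where the $\Phi_j$ are strong quantum modular forms on $\Gamma$. For even $j$ the weight is $\frac12$ and the quantum set is $\Q$. For odd $j$ the weight is $\frac32$ and the quantum set contains the dense set $\Q\cap\Gamma\infty$.
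\end{enumerate}
\end{theorem}

The main simplification is to index the series by the central coordinate of the lattice vector, rather than by the exponent of the central variable. The vectors that contribute lie on $2^n$ parallel lines, all at the same distance from the origin. The first step thus becomes the Pythagorean theorem, and no entry of $M^{-1}$ has to be computed. In the second step we pass to the real line under an integral sign. This handles both weights and all derivatives together, with no asymptotic expansions, $L$-functions, or completions.

\begin{remarks}
(1) Theorem \ref{T:main} contains \cite[Theorem 1.2]{BMM} and its precise versions \cite[Theorems 4.2 and 6.1]{BMM}, in which each summand is allowed its own power of $q$. No derivatives occur for $n\leq4$. The remark in Section \ref{S:general} discusses the convention on derivatives.

(2) Whether the summands have a common quantum set was asked in \cite[Section 7]{BMM}. For Seifert homology spheres, radial limits of the whole series are known to exist at all roots of unity \cite{AHLMSS}.

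(3) Several ingredients are old. Our orthogonal decomposition is a form of the Schur complement, a standard tool for plumbing lattices, and a single power of $q$ is also visible in \cite{GM,AM,GKS}. The statement of Proposition \ref{P:false} is essentially known \cite{BR,GO}. Our proof of it joins the period integrals of \cite{LZ,Za1} to a Gaussian integral for the sign function, as in \cite{BN}. The orbit of $\infty$ appears as a quantum set in \cite{GO}.
\end{remarks}

Section \ref{S:def} fixes the definitions, and Section \ref{S:prelim} contains the analysis. The two parts of Theorem \ref{T:main} are proved in Sections \ref{S:star} and \ref{S:general}. Section \ref{S:ex} gives examples, and Section \ref{S:end} records two further problems.

\section{Definitions and notation}\label{S:def}

\subsection{The $Z$-integral}

Let $G$ be a tree with $N$ vertices. A \emph{plumbing matrix} for $G$ is a symmetric integral $N\times N$ matrix $M$ whose off-diagonal entries are $-1$ at edges and $0$ elsewhere. We always take $M$ positive definite and write $\|\bs x\|^2:=\bs x^TM\bs x$. After the factors at each vertex $v$ are collected, the definition in \cite[Section 2.2]{BMM} reads
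\[
Z(q):=q^{\frac{\tr(M)-3N}{2}}\,\mathrm{PV}\!\int_{|w_v|=1}\ \sum_{\bs x\in\Z^N}q^{\frac12\|\bs x\|^2}\prod_v w_v^{(M\bs x)_v}\left(w_v-w_v^{-1}\right)^{2-\deg(v)}\frac{dw_v}{2\pi iw_v}.
\]
As usual, the principal value is the mean of the integrals over circles just inside and just outside the unit circle. The sum converges uniformly on these circles, so
\begin{equation}\label{E:Z}
Z(q)=q^{\frac{\tr(M)-3N}{2}}\sum_{\bs x\in\Z^N}q^{\frac12\|\bs x\|^2}\prod_vK_{\deg(v)}\big((M\bs x)_v\big),
\end{equation}
where
\[
K_s(m):=\mathrm{PV}\!\int_{|w|=1}w^m\left(w-w^{-1}\right)^{2-s}\frac{dw}{2\pi iw}.
\]
An \emph{$n$-leg star graph} consists of a center and $n$ disjoint paths, the \emph{legs}, each joined to the center at one end. If $n\leq2$, then \eqref{E:Z} is a finite sum and there is nothing to prove.

\subsection{Quantum modular forms}

Let $\Gamma$ be a congruence subgroup, and let $\mathcal Q$ be the set of rational numbers in a nonempty $\Gamma$-stable subset of $\Q\cup\{\infty\}$. A holomorphic function $f$ on $\HH$ is a \emph{quantum modular form} of weight $\kappa$ with multiplier $\chi$ and \emph{quantum set} $\mathcal Q$ if two conditions hold. First, $f(\alpha):=\lim_{t\to0^+}f(\alpha+it)$ exists for all $\alpha\in\mathcal Q$. Second, for each $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ there is a real-analytic function $R_\gamma$ on $\R\setminus\{\gamma^{-1}\infty\}$ such that
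\begin{equation}\label{E:qmf}
f(\alpha)-\chi(\gamma)^{-1}(c\alpha+d)^{-\kappa}f(\gamma\alpha)=R_\gamma(\alpha)\qquad\left(\alpha\in\mathcal Q,\ \alpha\neq\gamma^{-1}\infty\right).
\end{equation}
We use principal branches, and at real points we define powers of $c\alpha+d$ by letting $\alpha$ approach from the lower half-plane.

Following \cite{Za2}, we call $f$ \emph{strong} if all of its derivatives also have radial limits on $\mathcal Q$, and \eqref{E:qmf} remains true when formally differentiated any number of times. A finite linear combination of rational powers of $q$ is entire in $\tau$, so adding one preserves all of these properties.

\section{Preliminaries}\label{S:prelim}

\subsection{The integrals at the vertices}

Taking constant terms shows that $K_1(\pm1)=\mp1$ and $K_2(0)=1$, and that all other values of $K_1$ and $K_2$ vanish. For $n\geq3$, set
\[
P(m):=\Res_{u=0}\frac{e^{mu}}{(2\sinh u)^{n-2}}.
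\]
The pole has order $n-2$, so $P$ is a polynomial of degree $n-3$. We put $\sgn(0):=0$.

\begin{lemma}\label{L:K}
For $n\geq3$, we have $K_n(m)=\sgn(m)P(m)$ if $m\equiv n\pmod2$, and $K_n(m)=0$ otherwise.
\end{lemma}

\begin{proof}
The differential $w^{m-1}(w-w^{-1})^{2-n}dw$ has residue $(\pm1)^{m+n}P(m)$ at $w=\pm1$, as one sees from $w=\pm e^u$. Hence the outer integral minus the inner integral is $(1+(-1)^{m+n})P(m)$. If $m\geq0$, there is no pole at $0$, and the inner integral vanishes. If $m\leq0$, there is no pole at $\infty$, and the outer integral vanishes. Now take the mean.
\end{proof}

\subsection{Theta functions}

Let $T\in\N$ and $\mu>0$ satisfy $\mu T\in2\N$, and put $H:=\mu T^2$ and $\Gamma:=\Gamma(2H)$. For a $T$-periodic function $\psi:\Z\to\C$ and $\nu\in\{0,1\}$, define
\[
\theta(\tau):=\sum_{k\in\Z}\psi(k)k^\nu q^{\frac{\mu k^2}{2}},\qquad
\Phi_{\psi,\nu}(\tau):=\sum_{k\in\Z}\sgn(k)\psi(k)k^{1-\nu}q^{\frac{\mu k^2}{2}}.
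\]
Setting $m=\mu Tk$ shows that $\theta$ is a linear combination of the classical series $\sum_{m\in h+H\Z}m^\nu q^{m^2/(2H)}$ with $h\in\Z$. Their modularity \cite[Section 2, especially Proposition 2.1]{Sh} is the one result that we quote: \emph{$\theta$ is a holomorphic modular form satisfying
\begin{equation}\label{E:theta}
\theta(\gamma\tau)=\chi(\gamma)(c\tau+d)^{\nu+\frac12}\theta(\tau)\quad(\gamma\in\Gamma),\qquad\chi(\gamma):=\left(\frac{2Hc}{d}\right),
\end{equation}
and it is a cusp form if $\nu=1$.}

Let $\mathcal Q_\theta$ be the set of cusps in $\Q$ at which $\theta$ vanishes. Thus $\mathcal Q_\theta=\Q$ if $\nu=1$. If $\psi(0)=0$, then $\theta$ vanishes at $\infty$, and so $\mathcal Q_\theta\supseteq\Q\cap\Gamma\infty$. In either case the Fourier expansions at $\alpha\in\mathcal Q_\theta$ and at $\infty$ give, for each $s\geq0$ and some $\delta>0$,
\begin{equation}\label{E:decay}
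\theta^{(s)}(\alpha+iy)=O\left(e^{-\delta(y+1/y)}\right)\qquad(y>0).
\end{equation}

\subsection{False theta functions}

\begin{proposition}\label{P:false}
Suppose that $\nu=1$ or $\psi(0)=0$. Then $\Phi:=\Phi_{\psi,\nu}$ is a strong quantum modular form on $\Gamma$ of weight $\kappa:=\frac32-\nu$, with multiplier $\chi$ and quantum set $\mathcal Q_\theta$.
\end{proposition}

\begin{proof}
For $\alpha\in\mathcal Q_\theta$ and $\xi\in\R$, integrate along the vertical line to define
\[
I_\alpha(\xi):=\int_\alpha^{i\infty}\theta(z)(z-\xi)^{-\kappa}dz,
\]
and put $I_\infty:=0$. By \eqref{E:decay} and $|z-\xi|\geq\im(z)$, the function $I_\alpha$ is smooth on $\R$ and may be differentiated under the integral sign. It is real-analytic for $\xi\neq\alpha$, since the path then stays away from a complex neighborhood of $\xi$.

For $\gamma\in\Gamma$ and $\xi\neq\gamma^{-1}\infty$, we have
\[
(\gamma z-\gamma\xi)^{-\kappa}=(z-\xi)^{-\kappa}(cz+d)^\kappa(c\xi+d)^\kappa.
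\]
(The branches agree at $\xi=\overline z$, and hence for $\im(\xi)\leq0$ by continuity.) Let $\alpha\neq\gamma^{-1}\infty$ and substitute $z\mapsto\gamma z$ in $I_{\gamma\alpha}(\gamma\xi)$. The path becomes the geodesic from $\alpha$ to $\gamma^{-1}\infty$, and the powers of $cz+d$ cancel because $\theta$ has weight $2-\kappa$. The integrand decays exponentially at each vertex of the ideal triangle $(\alpha,\gamma^{-1}\infty,\infty)$, so Cauchy's theorem gives
\begin{equation}\label{E:cocycle}
I_\alpha(\xi)-\chi(\gamma)^{-1}(c\xi+d)^{-\kappa}I_{\gamma\alpha}(\gamma\xi)=I_{\gamma^{-1}\infty}(\xi).
\end{equation}

Next insert $\sgn(k)=\sqrt\mu\int_0^\infty ke^{-\pi\mu k^2y}\,\frac{dy}{\sqrt y}$ into the series for $\Phi^{(r)}$, $r\geq0$. By absolute convergence,
\[
\Phi^{(r)}(\tau)=\sqrt\mu\,(\pi i\mu)^{\nu-1}\int_0^\infty\theta^{(r+1-\nu)}(\tau+iy)\frac{dy}{\sqrt y}.
\]
By \eqref{E:decay} and dominated convergence, we may let $\tau=\alpha+it\to\alpha$ under the integral sign. We then put $z=\alpha+iy$ and integrate by parts $r+1-\nu$ times. There are no boundary terms, again by \eqref{E:decay}. Since $-\partial_z$ and $\partial_\xi$ agree on functions of $z-\xi$, the result is
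\[
\Phi^{(r)}(\alpha)=A\,I_\alpha^{(r)}(\alpha),
\]
where the constant $A$ depends only on $\mu$ and $\nu$. Setting $\xi=\alpha$ in \eqref{E:cocycle} and in its $\xi$-derivatives now gives \eqref{E:qmf} and all of its derivatives, with $R_\gamma=A\,I_{\gamma^{-1}\infty}$.
\end{proof}

\section{Star graphs and the proof of Theorem \ref{T:main} (1)}\label{S:star}

\subsection{An orthogonal decomposition}

Let $G$ have $n\geq3$ legs. Label the center by $0$ and the leaves by $1,\dots,n$, and let $\bs e_v$ denote the standard basis vectors. Let $\bs u_0$ be the multiple of $M^{-1}\bs e_0$ with central coordinate $1$. The block of $M$ belonging to the $\ell$-th leg is positive definite, so there is a vector $\bs u_\ell\in\Q^N$, supported on this leg, such that $M\bs u_\ell$ agrees with $\bs e_\ell$ on the leg. The only other vertex adjacent to the leg is the center. Hence
\begin{equation}\label{E:u}
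M\bs u_0=\mu\bs e_0,\qquad M\bs u_\ell=\bs e_\ell+\beta_\ell\bs e_0\quad(1\leq\ell\leq n)
\end{equation}
with rational numbers $\beta_\ell$ and $\mu=\|\bs u_0\|^2>0$. For $\ell\geq1$, the vector $\bs u_\ell$ vanishes at the center and at all leaves other than $\ell$. By \eqref{E:u}, \emph{the vectors $\bs u_0,\dots,\bs u_n$ are therefore pairwise orthogonal with respect to $M$}.

Choose $T\in\N$ with $T\bs u_0\in2\Z^N$. Then $\mu T\in2\N$ by \eqref{E:u}. We set
\[
\Gamma:=\Gamma\left(2\mu T^2\right),\qquad c_M:=\frac12\left(3N-\tr(M)-\sum_{\ell=1}^n\|\bs u_\ell\|^2\right).
\]

\begin{proposition}\label{P:Z}
There are $T$-periodic functions $\psi_0,\dots,\psi_{n-3}$ and a finite linear combination $E$ of rational powers of $q$ such that
\[
q^{c_M}Z(q)=E(\tau)+\sum_{j=0}^{n-3}\sum_{k\in\Z}\sgn(k)\psi_j(k)k^jq^{\frac{\mu k^2}{2}}.
\]
\end{proposition}

\begin{proof}
By the values of $K_1$ and $K_2$, we may restrict \eqref{E:Z} to those $\bs x$ for which $M\bs x=m\bs e_0+\sum_{\ell=1}^n\eps_\ell\bs e_\ell$ with $m\in\Z$ and $\bs\eps\in\{\pm1\}^n$. By \eqref{E:u}, these are exactly the integral vectors of the form
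\[
\bs x=k\bs u_0+\sum_{\ell=1}^n\eps_\ell\bs u_\ell,\qquad\text{and then}\qquad m=\mu k+\sum_{\ell=1}^n\eps_\ell\beta_\ell.
\]
Here $k$ is the central coordinate of $\bs x$, so $k\in\Z$. Call a pair $(k,\bs\eps)$ \emph{admissible} if $\bs x\in\Z^N$ and $m\equiv n\pmod2$. Both conditions are unchanged when $\bs x$ moves by an element of $2\Z^N$, so they depend on $k$ only modulo $T$.

Orthogonality gives $\|\bs x\|^2=\mu k^2+\sum_{\ell=1}^n\|\bs u_\ell\|^2$, whatever the signs are. With Lemma \ref{L:K}, equation \eqref{E:Z} becomes
\begin{equation}\label{E:exact}
q^{c_M}Z(q)=(-1)^n\sum_{(k,\bs\eps)\text{ admissible}}\eps_1\cdots\eps_n\,\sgn(m)P(m)\,q^{\frac{\mu k^2}{2}}.
\end{equation}
Since $m-\mu k$ is bounded, replacing $\sgn(m)$ by $\sgn(k)$ alters only finitely many terms, and we let $E$ be the difference. Expanding $P(m)$ in powers of $k$ proves the claim, with
\begin{equation}\label{E:psi}
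\psi_j(k):=(-1)^n\frac{\mu^j}{j!}\sum_{\bs\eps\,:\,(k,\bs\eps)\text{ admissible}}\eps_1\cdots\eps_n\,P^{(j)}(\eps_1\beta_1+\dots+\eps_n\beta_n).
\end{equation}
\end{proof}

\subsection{Three legs}

\begin{proof}[Proof of Theorem \ref{T:main} \textnormal{(1)}]
For $n=3$, Proposition \ref{P:Z} says that $q^{c_M}Z(q)=E+\Phi_{\psi_0,1}$. Apply Proposition \ref{P:false} with $\nu=1$.
\end{proof}

\section{General star graphs and the proof of Theorem \ref{T:main} (2)}\label{S:general}

For the terms of weight $\frac32$ we must check the hypothesis of Proposition \ref{P:false}. This is also what yields a common quantum set.

\begin{lemma}\label{L:zero}
We have $\psi_j(0)=0$ for all $j$.
\end{lemma}

\begin{proof}
We may assume that some pair $(0,\bs\eps)$ is admissible, as otherwise the sum in \eqref{E:psi} is empty. The vectors $\bs u_1,\dots,\bs u_n$ have disjoint supports, so each of them is then integral. Changing signs thus moves $\bs x$ by an element of $2\Z^N$, and all $2^n$ pairs $(0,\bs\eps)$ are admissible. As $\deg(P)<n$, every monomial of $P^{(j)}(\eps_1\beta_1+\dots+\eps_n\beta_n)$ omits some $\eps_\ell$. Its contribution to \eqref{E:psi} cancels on summing over this sign.
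\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} \textnormal{(2)}]
Write $j=2r+1-\nu$ with $r=\lfloor j/2\rfloor$ and $\nu\in\{0,1\}$. The $j$-th sum in Proposition \ref{P:Z} equals $\mathcal D^r\Phi_j$, where $\Phi_j:=(2/\mu)^r\Phi_{\psi_j,\nu}$. By Lemma \ref{L:zero} and Proposition \ref{P:false}, each $\Phi_j$ has the stated properties. Finally, absorb $E$ into $\Phi_0$.
\end{proof}

\begin{remark}
In \cite[Section 3.4]{BMM} derivatives of quantum modular forms are regarded as quantum modular. What they satisfy, by Proposition \ref{P:false}, is the differentiated form of \eqref{E:qmf}, which also involves lower derivatives, just as for quasimodular forms.

The wording of \cite[Theorem 1.2 (2)]{BMM}, which lets the quantum sets differ, stays true even if \eqref{E:qmf} itself is required of every summand. Indeed, let $\lambda$ be Legendre's modular function and split each derivative term as $f=\lambda f+(1-\lambda)f$. Near $\R$, the function $f$ grows at most polynomially in $1/\im(\tau)$. The two parts therefore have radial limit zero on $\Q\cap\Gamma(2)\infty$ and on $\Gamma(2)0$, respectively, and satisfy \eqref{E:qmf} there with $R_\gamma=0$. This splitting carries no information about $Z(q)$, which is why Theorem \ref{T:main} is stated with derivatives and a common quantum set.
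\end{remark}

\section{Explicit examples}\label{S:ex}

The following examples compare our formulas with \cite{BMM}. They are not used in the proof.

\subsection{The $E$-series}

A leg with $p-1$ vertices, all labeled $2$, has $\|\bs u_\ell\|^2=1-\frac1p$. For $E_6$, $E_7$, and $E_8$, the values of $p$ are $(2,3,3)$, $(2,3,4)$, and $(2,3,5)$. This gives $c_M=\frac{25}{12}$, $\frac{61}{24}$, and $\frac{181}{60}$, which are the exponents found in \cite[Section 5.2]{BMM}.

\subsection{A graph with four legs}

Join a center to four leaves and label all five vertices by $3$. Then $\bs u_0=(1,\frac13,\frac13,\frac13,\frac13)^T$, $\bs u_\ell=\frac13\bs e_\ell$, $\beta_\ell=-\frac13$, $\mu=\frac53$, $c_M=-\frac23$, and $P(m)=\frac m4$. The admissible pairs are those with $\bs\eps=\pm(1,1,1,1)$ and $k\equiv\pm2\pmod6$, with matching signs. Thus \eqref{E:exact} reads
\[
Z(q)=q^{\frac23}\sum_\pm\ \sum_{k\in\pm2+6\Z}\sgn(k)\frac{5k\mp4}{12}q^{\frac{5k^2}{6}}=q^4+4q^{14}+6q^{54}+\cdots,
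\]
in agreement with \cite[Proposition 6.4]{BMM}.

\section{Conclusion and future work}\label{S:end}

(1) Theorem \ref{T:main} shows that $Z(q)$ has radial limits on a dense subset of $\Q$ for every positive definite star graph. This subset cannot always be taken to be $\Q$, since the last example diverges at $q=1$ \cite[Section 6.2]{BMM}. One may ask for a topological description of the largest such set.

(2) The orthogonality in Section \ref{S:star} uses only that deleting the center separates the leaves from one another. For a tree with several branch vertices, the line $\R\bs u_0$ is replaced by a subspace of higher dimension, and Proposition \ref{P:false} no longer suffices. It would be useful to have an equally short treatment of the false theta functions of higher rank that arise there; see \cite{BMM2,Mu}.

\end{document}
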